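\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]

\title{A counting proof of Sudakov's bounds on Ramsey numbers\\ of graphs of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudakov showed that, for fixed $s\geq 3$, the minimum of the Ramsey number $r(K_s,G)$ over all graphs $G$
with $m$ edges is at least of order $(m/\log m)^{\frac{s+1}{s+3}}$ and at most of order
$m^{\frac{s-1}{s}}/\log^{\frac{s-2}{s}}m$. In this note we prove both estimates by short counting arguments
which rely on no earlier result. The lower bound follows from a single inequality for a weighted count of
$K_s$-free graphs, and needs no large deviation estimate, recoloring or local lemma. The upper bound is
obtained without the theorem of Ajtai, Koml\'os and Szemer\'edi.
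\end{abstract}

\section{Introduction}
Given graphs $H$ and $G$, the {\em Ramsey number} $r(H,G)$ is the least $n$ for which the edges of $K_n$
cannot be colored red and blue without creating a red $H$ or a blue $G$. Erd\H{o}s and Harary raised the
problem of estimating this number when the {\em size} of a graph, that is, its number of edges, is
prescribed. For a fixed clique $K_s$, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} placed the minimum
of $r(K_s,G)$ over graphs of size $m$ between constant multiples of $m^{\frac{s}{s+2}}$ and
$m^{\frac{s-1}{s}}$. Sudakov \cite[Theorem 1.1]{Su} improved both estimates, and the purpose of this note is
to give a simpler proof of his theorem. We obtain it in the following form, where the constant in the lower
bound no longer depends on $s$.

\begin{theo}
\label{main}
Let $s\geq 3$. Every graph $G$ with $m\geq 2$ edges satisfies
$$r(K_s,G)\geq \left(\frac{m}{8\log m}\right)^{\frac{s+1}{s+3}}.$$
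Moreover, some graph $G$ with exactly $m$ edges has
$r(K_s,G)=O\left(m^{\frac{s-1}{s}}/\log^{\frac{s-2}{s}}m\right)$.
\end{theo}
For the triangle both bounds are $m^{2/3+o(1)}$, and they differ by a factor of order $\log^{1/3}m$.

The lower bound is closely related to the estimate
\begin{equation}
\label{spencer}
r(K_s,K_k)=\Omega\left((k/\log k)^{\frac{s+1}{2}}\right),
\end{equation}
due to Erd\H{o}s \cite{Er} for $s=3$ and to Spencer \cite{Sp} in general. There are two standard short proofs
of (\ref{spencer}); see the survey \cite{Mo}. The first, by Krivelevich \cite{Kr}, removes a maximal family
of edge disjoint $s$-cliques from a random graph and controls the loss with the inequalities of Chernoff and
of Erd\H{o}s and Tetali. This is the route taken in \cite{Su}, and Guo and Warnke \cite{GW} later developed
a variant of it. The second is Spencer's, and it also adapts to an arbitrary $G$ (see \cite{DLL} for related
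bounds in terms of the degrees of $G$). It requires the asymmetric local lemma, with a separate weight and a
separate condition for each of two families of bad events. Our proof uses none of these tools. It has one
parameter, and consists of one direct count followed by a union bound.

The upper bound in \cite{Su} is deduced from the theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} that
$r(K_s,K_k)=O(k^{s-1}/\log^{s-2}k)$, by taking $G$ to be a disjoint union of cliques. We take a disjoint
union of complete bipartite graphs instead, for which the same logarithmic saving comes from averaging.

Section 2 contains the whole proof of Theorem \ref{main}, and Section 3 records some further consequences of
the argument. Logarithms are natural, and constants in asymptotic notation may depend on $s$.

\section{Proofs}
For the lower bound we count $K_s$-free graphs with weights, and show that each additional available edge
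increases the count by a definite factor. Estimating such a ratio by subtracting the bad extensions from all
extensions is the idea of Rosenfeld's counting method \cite{Ro}, which Wanless and Wood \cite{WW} applied to
diagonal Ramsey numbers. That method bounds the bad extensions by induction. Here no induction is needed,
since deleting the edges of a clique from a bad extension gives one of the graphs already counted. Our count
is the usual partition function of a random graph conditioned to be $K_s$-free. The plan of excluding the
cliques first and treating the other constraints by a union bound also occurs in the algorithmic version of
Spencer's proof by Haeupler, Saha and Srinivasan \cite{HSS}.

\vspace{0.3cm}
\noindent
{\bf Proof of the lower bound in Theorem \ref{main}.}\,
Let $n=r(K_s,G)$ and $p=\frac12 n^{-\frac{2}{s+1}}$. Since $\binom{s}{2}-1=\frac{(s+1)(s-2)}{2}$, we have
$n^{s-2}p^{\binom{s}{2}}\leq p/2$. Let $E$ be the edge set of $K_n$ and give each $R\subseteq E$ the weight
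$p^{|R|}$. For $F\subseteq E$, let $Z(F)$ be the total weight of the $K_s$-free subsets of $F$. The empty set
is one of them, so $Z(F)>0$.

Fix $F$ and an edge $e\in E\setminus F$. As $R$ runs over the $K_s$-free subsets of $F$, the sets $R$ and
$R\cup\{e\}$ have total weight $(1+p)Z(F)$. If one of these sets contains an $s$-clique, then the clique uses
$e$, so the set is the disjoint union of the edges of this clique and a $K_s$-free subset of $F$. At most
$n^{s-2}$ cliques of order $s$ use $e$, and thus such sets have total weight at most
$n^{s-2}p^{\binom{s}{2}}Z(F)\leq \frac{p}{2}Z(F)$. The remaining sets are $K_s$-free subsets of
$F\cup\{e\}$. Hence
\begin{equation}
\label{key}
Z(F\cup\{e\})\geq (1+p/2)\,Z(F).
\end{equation}

Let $E_1,\ldots,E_t$ be the edge sets of the copies of $G$ in $K_n$, so that $t\leq n!\leq n^n$. Because
$n=r(K_s,G)$, every $K_s$-free subset of $E$ is disjoint from some $E_i$. Adding the $m$ edges of $E_i$ to
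$E\setminus E_i$ one at a time and using (\ref{key}), we get
\begin{equation}
\label{union}
Z(E)\leq \sum_{i=1}^{t} Z(E\setminus E_i)\leq t\,(1+p/2)^{-m}Z(E).
\end{equation}
Therefore $n\log n\geq m\log(1+p/2)\geq mp/4$, that is, $m\leq 8n^{\frac{s+3}{s+1}}\log n$. If $n\leq m$,
replacing $\log n$ by $\log m$ gives the required bound. If $n>m$, the bound holds trivially.
\hfill $\Box$

\vspace{0.3cm}
For the upper bound we combine the usual induction on the order of the clique with the averaging argument of
K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. The resulting estimate for $r(K_s,K_{k,k})$ is not new, as it is
implied by \cite{AKS} (see also \cite{LL} for $s=3$). The last step, in which disjoint blue copies are
collected, is taken from \cite{Su}.

\vspace{0.3cm}
\noindent
{\bf Proof of the upper bound in Theorem \ref{main}.}\,
We may assume that $m\geq 3$. Put
$$k=\left\lceil \big(m\log^{s-2}m\big)^{1/s}\right\rceil\geq 2,\qquad
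L=\left\lceil \frac{4k}{\log k}\right\rceil\geq\sqrt{k},\qquad r_j=r(K_j,K_{k,k}).$$
We claim that $r_j\leq (L+2)r_{j-1}$ for all $j\geq 3$. Write $d=r_{j-1}\geq k$ and $N=(L+2)d\geq k^{3/2}$,
and color the edges of $K_N$ red and blue. If a vertex has $d$ red neighbors, then they span a red $K_{j-1}$
or a blue $K_{k,k}$, and we are done. Otherwise every vertex has at least $N-d$ blue neighbors, so its blue
neighborhood contains a uniformly random set of $k$ vertices with probability at least
$$\prod_{i=0}^{k-1}\frac{N-d-i}{N-i}\geq\left(\frac{N-2d}{N}\right)^k=\left(1+\frac{2}{L}\right)^{-k}
\geq \exp(-2k/L)\geq \frac{1}{\sqrt{k}}.$$
Consequently some $k$ vertices have at least $N/\sqrt{k}\geq k$ common blue neighbors. This gives a blue
$K_{k,k}$ and proves the claim. As $r_2=2k$, it follows that $r_s\leq 2k(L+2)^{s-2}$.

Now take $q=\lceil m/k^2\rceil$ vertex disjoint copies of $K_{k,k}$, and let $G$ be any subgraph of their
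union with exactly $m$ edges. In a coloring of the complete graph on $r_s+2k(q-1)$ vertices with no red
$K_s$, we can find a blue $K_{k,k}$ and set its vertices aside $q$ times in succession. Since
$\log k\geq \frac1s\log m$, we conclude that
$$r(K_s,G)\leq 2k(L+2)^{s-2}+\frac{2m}{k}=O\left(\frac{k^{s-1}}{\log^{s-2}m}+\frac{m}{k}\right)
=O\left(m^{\frac{s-1}{s}}/\log^{\frac{s-2}{s}}m\right).$$
This finishes the proof of the theorem. \hfill $\Box$

\section{Concluding remarks}
\begin{itemize}
\item
The proof of (\ref{key}) uses only the number of edges of $K_s$ and the number of its copies through a given
edge. It therefore applies to other forbidden graphs as well.

\begin{theo}
\label{general}
Let $H$ have $v\geq 3$ vertices and $h\geq 2$ edges, and let $\rho=\frac{h-1}{v-2}$. Then every graph $G$
with $m\geq 2$ edges satisfies
$$r(H,G)\geq\left(\frac{m}{16h\log m}\right)^{\frac{\rho}{1+\rho}}.$$
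\end{theo}

\noindent
{\bf Proof.}\, Let $n=r(H,G)$ and $p=\frac{1}{4h}n^{-1/\rho}$, and define $Z$ using $H$-free sets. An edge of
$K_n$ lies in at most $2hn^{v-2}$ copies of $H$, and $2hn^{v-2}p^{h}=2h(4h)^{1-h}p\leq p/2$. So (\ref{key})
and (\ref{union}) hold with the same proofs. They give $m\leq (4/p)\,n\log n=16h\,n^{1+1/\rho}\log n$, and
we finish as before. \hfill $\Box$

Applying this to a subgraph of $H$ with the largest value of $\rho$ yields Theorem 3.1 of \cite{Su}, whose
proof is omitted there.

\item
If $G$ has average degree $d\geq 2$, then it has $2m/d$ vertices, and one can use $t\leq n^{2m/d}$ in
(\ref{union}). This gives $d\leq 16n^{\frac{2}{s+1}}\log n$, and hence
$$r(K_s,G)=\Omega\left((d/\log d)^{\frac{s+1}{2}}\right).$$
The case $G=K_k$ is (\ref{spencer}), so the same few lines also prove the bounds of Erd\H{o}s and Spencer.

\item
For $s\geq 4$ the exponents in Theorem \ref{main} do not match. Brada\v{c} \cite{Br} recently used finite
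geometry to improve (\ref{spencer}) to $r(K_s,K_k)=\Omega(k^{s-1}/\log^{2s-4}k)$. It is natural to ask
whether his construction can be adapted to give $r(K_s,G)\geq m^{\frac{s-1}{s}-o(1)}$ for every graph $G$ of
size $m$.
\end{itemize}

\end{document}
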